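\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\init}{\mathrm{in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
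\numberwithin{equation}{section}

\title[Tangent Milnor fibers of surface singularities]{The homology of the tangent Milnor fiber \\ of a surface singularity is not a topological invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two isolated surface singularities in $\C^3$ with the same embedded topological type and the same multiplicity, such that the Milnor fibers of their initial forms have fundamental groups $\Z/5$ and $1$. This disproves for surfaces a conjecture of Budur, Fern\'andez de Bobadilla, L\^e and Nguyen, as well as its homological version. It follows that the conjecture, which is true for plane curves, fails in every higher dimension. The examples are L\^e--Yomdin singularities over Kummer transforms of a Zariski pair of sextics. We join their links by a concordance which is homologically trivial away from one maximal ideal of $\Z[t^{\pm1}]$, using the topologically trivial handles found by Rudolph in curves of high degree. Strong approximation for spin groups then removes the defect at that ideal.
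\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f \in \C\{z_1, \dots, z_n\}$ be a reduced germ vanishing at the origin. Its {\em initial form} $\init(f)$ is its non-zero homogeneous part of lowest degree. That degree is the {\em multiplicity} of $f$, and the affine hypersurface $\{\init(f) = 1\}$ is its {\em tangent Milnor fiber}. Two germs are {\em topologically equivalent} if a homeomorphism of $(\C^n,0)$ sends the zero set of the first onto the zero set of the second.

Zariski asked in \cite{Z71} whether the multiplicity (Question A) and the topology of the projectivized tangent cone (Question B) are preserved by topological equivalence. Fern\'andez de Bobadilla answered Question B negatively in \cite{FB05}. As a substitute for it, Budur, Fern\'andez de Bobadilla, L\^e and Nguyen conjectured that {\em topologically equivalent germs have homotopy equivalent tangent Milnor fibers} (see \cite[Conjecture 1.7]{BFLN22}). Our main result disproves this conjecture for surfaces, and from there in all higher dimensions:

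\begin{thmA}
For every $n \geq 3$, there exist polynomials $f, f' \in \C[z_1, \dots, z_n]$ with isolated critical points at the origin, with the same multiplicity and with irreducible initial forms, such that:
\begin{enumerate}
\item $f = f' \circ \varphi$ for some germ of homeomorphism $\varphi$ of $(\C^n,0)$;
\item the tangent Milnor fiber of $f$ has fundamental group $\Z/5$, while that of $f'$ is simply connected.
\end{enumerate}
\end{thmA}

Sampaio proved the conjecture for $n = 2$ in \cite{S25}. He considered also the weaker conjecture that the two fibers have the same homology (see \cite{S25, S26}), which Theorem A disproves as well. Two positive results were known in that direction. Fern\'andez de Bobadilla and Pe{\l}ka showed that the Borel--Moore homology of the tangent Milnor fiber is constant in $\mu$-constant families (see \cite[Remark 8.2]{FP24}). Sampaio showed in \cite{S26} that topologically equivalent functions {\em with the same multiplicity} have tangent Milnor fibers with the same Euler characteristic.

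On the negative side, the preprints \cite{OA26a, OA26b} give counterexamples to Question A, the second one in $\C^4$. By an argument of \cite{S26}, which may require one more variable, they contradict the conjecture for $n \geq 5$. This route depends on a difference of multiplicities, and no such difference is known for $n = 3$. We make no use of those preprints.

Our surfaces are {\em L\^e--Yomdin singularities}. Their equations are
\begin{equation} \label{eq:ff}
 f = G(x^e, y^e, z^e) + z^{6e + 10}, \qquad f' = G'(x^e, y^e, z^e) + z^{6e+10},
\end{equation}
where $G$ and $G'$ define a Zariski pair of sextics studied by Degtyarev \cite{D09} and by Eyral and Oka \cite{EO09}, put in a suitable position. Artal Bartolo discovered in \cite{A94} that Zariski pairs with {\em different} Alexander polynomials produce surface singularities which are not topologically equivalent. The case of equal Alexander polynomials is raised in \cite[Problem 9.2]{A25}. Our tangent cones belong to that case, although their integral Alexander modules are different.

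The proof has an arithmetic half and a geometric half. Both concern the maximal ideal $\m = (p, t+1)$ of $\Z[t^{\pm 1}]$, for an odd prime $p$. An {\em $\m$-concordance} is a concordance of links whose complement is a homology cobordism over $\Z[t^{\pm1}]$ up to $\m$-torsion (see Definition \ref{def:conc}). The arithmetic half is the following criterion, in which {\em neutral} refers to the integrality condition of Definition \ref{def:neutral}:

\begin{thmB}
Let $f, f' \in \C\{x,y,z\}$ have isolated critical points and $\m$-concordant links. Assume that:
\begin{enumerate}[(a)]
\item the eigenvalues of the monodromy of $f$ have orders prime to $p$, and its Jordan blocks for the eigenvalue $-1$ have size one;
\item its rational $(-1)$-eigenspace $V$ is indefinite and of dimension at least $3$;
\item there is a neutral element of $SO(V)$ whose spinor norm has odd $p$-adic valuation.
\end{enumerate}
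Then $f$ and $f'$ are topologically equivalent.
\end{thmB}

Its proof combines the strong approximation theorem of Eichler and Kneser with theorems of Boyer \cite{B86} and of Orson and Powell \cite{OP22} on four-manifolds with boundary. The geometric half is:

\begin{thmC}
If $e$ is a sufficiently large power of $3$, then the links of the germs \eqref{eq:ff} are $\m$-concordant for $\m = (5, t+1)$.
\end{thmC}

Here is the idea of its proof. Up to isotopy, the two projectivized tangent cones differ only inside $e^2$ balls. In one such ball they become isotopic after the addition of $k$ handles, as in the work of Baykur and Sunukjian \cite{BS16}, and $k$ is independent of $e$. On the other hand, Rudolph \cite{R84} deduced from Freedman's work that plane curves of high degree have handles which are trivial in the {\em topological} category. We use the quantitative form of this fact due to Baader, Feller, Lewark and Liechti \cite{BFLL18}, together with an unknotting theorem of Conway and Powell \cite{CP23}. We bring $k$ trivial handles into the first ball and exchange there one curve for the other, at the cost of an $\m$-concordance. The $k$ trivial handles are then available again, and we carry them to the next ball.

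\medskip
Every section opens with a short summary, and new symbols are $\boxed{\text{framed}}$ where they are defined. Section \ref{sec:back} collects facts about Milnor fibrations and four-manifolds. Theorem B is proved in Section \ref{sec:crit}. Section \ref{sec:curves} introduces the sextics and computes the fundamental groups of the tangent Milnor fibers. In Section \ref{sec:model} we describe the links in terms of surfaces in the projective plane. Section \ref{sec:stab} deals with handles on such surfaces, and Section \ref{sec:conc} contains the proof of Theorem C. Theorem A and its consequences for contact loci and Floer cohomology are obtained in Section \ref{sec:final}.

\section{Background on Milnor fibrations and on four-manifolds with boundary}
\label{sec:back}

In this section we set up the homological invariants of an isolated surface singularity in $\C^3$, and we explain how they detect topological equivalence (see Corollary \ref{cor:crit}).
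\medskip

Homology has integer coefficients unless otherwise stated. Put $\boxed{I} := [0,1]$ and $\boxed{\Lambda} := \Z[t^{\pm 1}]$. If a space $X$ is endowed with a class in $H^1(X)$, then $H_*(X; \Lambda)$ is the homology of the associated infinite cyclic cover $\tilde{X}$. The complement of an oriented submanifold of codimension two in a sphere or a ball is always endowed with its {\bf linking class}, which takes the value $1$ on meridians.

Let $f \in \C\{x,y,z\}$ have an isolated critical point. By \cite{M68}, its link $\boxed{K} \subset \Sph^5$ is connected, and is the binding of an open book whose page $\boxed{F}$ is simply connected and parallelizable. The monodromy $\boxed{h} : F \to F$ is the identity on $K = \partial F$. The infinite cyclic cover of the exterior of $K$ is $F \times \R$, and $t$ acts on its homology as $h_*$. Put $\boxed{H} := H_2(F)$ and $\boxed{H^r} := H_2(F, K)$. There is an exact sequence
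\[ 0 \to H_2(K) \xrightarrow{\ i\ } H \xrightarrow{\ j\ } H^r \xrightarrow{\ \partial\ } H_1(K) \to 0. \]
The intersection pairing $H \times H^r \to \Z$ is perfect and $t$-invariant. Composed with $j$, it gives the intersection form $x \cdot y$ on $H$.

The {\bf variation} $\boxed{\var} : H^r \to H$ sends the class of a relative cycle $c$ to that of $h(c) - c$. It is a $\Lambda$-linear isomorphism, and
\begin{equation} \label{eq:var}
 \var \circ j = t - 1.
\end{equation}
In particular, the map $\boxed{q} := \partial \circ \var^{-1} : H \to H_1(K)$ vanishes on $(t-1)H$.

Point (1) below is due to Boyer \cite[Theorem 0.7, Proposition 0.8]{B86}, and point (2) to Orson and Powell \cite[Theorem A]{OP22}.

\begin{theorem} \label{thm:BOP}
Let $F, F'$ be compact, oriented, simply connected spin four-manifolds with non-empty connected boundaries $K, K'$.
\begin{enumerate}
\item Let $\omega : K \to K'$ be an orientation-preserving homeomorphism and let $\Psi : H_2(F) \to H_2(F')$ be an isometry. Assume that $\omega_*$, $\Psi$ and the inverse adjoint of $\Psi$ commute with $i$ and $\partial$, and that $F \cup_{\omega} -F'$ is spin. Then $\omega$ extends to a homeomorphism $F \to F'$ inducing $\Psi$.
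\item Two homeomorphisms of $F$ which are the identity on $K$ and have the same variation are topologically isotopic relative to $K$.
\end{enumerate}
\end{theorem}

Primes will indicate the objects attached to a second germ $f'$.

\begin{corollary} \label{cor:crit}
Let $\omega : K \to K'$ be an orientation-preserving homeomorphism such that $F \cup_{\omega} -F'$ is spin. Assume that there are isomorphisms $H \to H'$ and $H^r \to H'^r$ which preserve the intersection pairing and which, together with $\omega_*$, commute with $i$, $j$, $\partial$ and $\var$. Then $f$ and $f'$ are topologically equivalent.
\end{corollary}

\begin{proof}
Identify $F$ with $F'$ by Theorem \ref{thm:BOP} (1). Then $h$ and $h'$ have the same variation, so they are isotopic relative to $K$. Hence the two open books, and in particular the pairs $(\Sph^5, K)$ and $(\Sph^5, K')$, are homeomorphic. We conclude by the conical structure theorem of \cite{M68}.
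\end{proof}

\section{From concordances to topological equivalences}
\label{sec:crit}

In this section we define $\m$-concordances and neutral isometries, and we prove Theorem B. We fix an odd prime $p$ and the maximal ideal $\boxed{\m} := (p, t+1)$ of $\Lambda$.
\medskip

\begin{definition} \label{def:conc}
Let $K, K' \subset \Sph^5$ be closed, connected, oriented, locally flat three-manifolds. An {\bf $\m$-concordance} from $K$ to $K'$ consists of:
\begin{itemize}
\item a compact oriented topological cobordism $\caly$ from $\Sph^5$ to $\Sph^5$;
\item a locally flat oriented cobordism $\calk \subset \caly$ from $K$ to $K'$, homeomorphic to $K \times I$;
\item a class in $H^1(\caly \setminus \calk)$ which extends the two linking classes.
\end{itemize}
We require that the homology of $\caly \setminus \calk$ with coefficients in $\Lambda$, relative to $\Sph^5 \setminus K$ as well as relative to $\Sph^5 \setminus K'$, be annihilated by a power of $\m$.
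\end{definition}

As $\m$-concordances may be reversed and stacked, they define an equivalence relation. Ambient isotopic submanifolds are $\m$-concordant.

Assume now that $f$ satisfies hypothesis (a) of Theorem B, and put $\boxed{V} := \ker(t+1) \subset H \otimes \Q$. Then $H \otimes \Q$ is the orthogonal direct sum of $V$ and of $\boxed{V^c} := \mathrm{im}(t+1)$. By \eqref{eq:var}, the intersection form is non-degenerate on $V$. We extend every isometry of $V$ by the identity of $V^c$.

\begin{definition} \label{def:neutral}
An isometry $\gamma$ of $V$ is {\bf neutral} if both $\gamma - 1$ and $\gamma^{-1} - 1$ send $H[1/p]$ into $(t-1) H[1/p]$.
\end{definition}

It is equivalent to impose the same inclusions on $\boxed{H_{\ell}} := H \otimes \Z_{\ell}$ for all primes $\ell \neq p$.

\begin{proof}[Proof of Theorem B]
Let $(\caly, \calk)$ be an $\m$-concordance from $K$ to $K'$. The product structure of $\calk$ gives an orientation-preserving homeomorphism $\omega : K \to K'$, by which we identify $K$ and $K'$.

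\medskip
{\bf Step 1: the exterior of the concordance.}
The tubular neighborhoods of $K$ and $K'$ extend to a normal bundle of $\calk$ (see \cite{KS75}). Extend over $\calk$ the trivialization given over $K$ by the pages. The linking class vanishes on the resulting push-off of $K'$. After a homotopy, the trivialization is therefore also given over $K'$ by the pages.

Let $\calx$ be the exterior of $\calk$. Its boundary is the union of the exteriors $X, X'$ of $K, K'$ and of $E := K \times I \times \Sph^1$. The element $t - 1$ does not belong to $\m$, so it acts invertibly on $H_*(\calx, X; \Lambda)$. The Wang sequence gives $H_*(\calx, X) = 0$. As $X$ is spin, so is $\calx$. The manifold $F \cup_{\omega} -F'$ embeds in $\partial \calx$ as a two-sided hypersurface, hence it is spin too.

\medskip
{\bf Step 2: a rational isometry.}
Consider the maps induced by inclusions:
\[ H \to H_2(\tilde{\calx}) \leftarrow H', \qquad H^r \to H_2(\tilde{\calx}, \tilde{E}) \leftarrow H'^r. \]
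Their kernels and cokernels are finitely generated over $\Lambda$ and annihilated by a power of $\m$, hence finite. We get $\Lambda$-linear isomorphisms $\psi : H \otimes \Q \to H' \otimes \Q$ and $\psi^r : H^r \otimes \Q \to H'^r \otimes \Q$. We claim that:
\begin{enumerate}[(i)]
\item {\em $\psi$ and $\psi^r$ commute with $i$, $j$, $\var$ and preserve the intersection pairing.}
\end{enumerate}
This is clear for $i$ and $j$. On $\tilde{E} = K \times I \times \R$, the deck transformation $t$ is a translation, canonically homotopic to the identity. If $c$ is a cycle of $(\tilde{\calx}, \tilde{E})$, then $tc - c$ becomes an absolute cycle when it is corrected by the track of $\partial c$ under this homotopy. This defines a map $H_2(\tilde{\calx}, \tilde{E}) \to H_2(\tilde{\calx})$ which extends both variations.

Next, $H_4(\tilde{\calx}, \tilde{E}; \Q) \simeq H_4(F, K; \Q)$ injects into $H_3(\tilde{E}; \Q)$. The fundamental classes of $F$ and $F'$ have the same boundary there, so they are equal in $H_4(\tilde{\calx}, \tilde{E}; \Q)$. By naturality of cup products, the intersection pairings correspond. This proves (i).

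A finitely generated $\Z_p$-module with an action of $t$ splits functorially into a part on which $t+1$ is topologically nilpotent and a part on which it is invertible. Write this splitting as $H_p = L \oplus H^{\flat}$ and $H'_p = L' \oplus H'^{\flat}$. A finite module annihilated by a power of $\m$ has no part of the second kind, and vanishes after tensoring by $\Z_{\ell}$ for $\ell \neq p$. As the inclusions commute with $\partial$, we get:
\begin{enumerate}[(i), start=2]
\item {\em $\psi$ maps $H^{\flat}$ onto $H'^{\flat}$ and $H_{\ell}$ onto $H'_{\ell}$ for all $\ell \neq p$, and $q' \circ \psi = q$ on each of these modules.}
\end{enumerate}

Let $\gamma$ be neutral, and let it act on $H^r \otimes \Q$ as $\var^{-1} \circ \gamma \circ \var$. By \eqref{eq:var}, it commutes with $j$, it fixes the image of $i$ and it preserves the intersection pairing. It is the identity on $H^{\flat}$. For $\ell \neq p$ it preserves $H_{\ell}$ and the restriction of $q$ to $H_{\ell}$. Therefore {\em properties} (i) {\em and} (ii) {\em persist when $\psi$ is replaced by $\psi \circ \gamma$}.

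\medskip
{\bf Step 3: correction at $\m$.}
Roots of unity of orders prime to $p$ remain distinct in characteristic $p$. By (a), $L$ is therefore a lattice of full rank in $V_p := V \otimes \Q_p$. On it we have $j = -2\, \var^{-1}$, and $\var^{-1}(L)$ is the dual of $L$. Thus $L$ is unimodular. For the same reasons, $L'' := \psi^{-1}(L')$ is a unimodular lattice in $V_p$.

As $p$ is odd, there exists $\sigma \in O(V_p)$ with $\sigma(L) = L''$. Moreover, $O(L)$ contains a reflection, and every $p$-adic unit is the spinor norm of an element of $SO(L)$ (see \cite[92:1, 92:2, 92:5]{OM63}). We may therefore take $\sigma \in SO(V_p)$. If its spinor norm has odd valuation, replace $\psi$ by $\psi \circ \gamma_0$, where $\gamma_0$ is given by (c). This replaces $L''$ by $\gamma_0^{-1}(L'')$ and $\sigma$ by $\gamma_0^{-1} \circ \sigma$. Composing $\sigma$ with an element of $SO(L)$, we may now assume that its spinor norm is trivial.

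Let $\mathcal{P}$ be the finite set consisting of $2$, $p$ and the primes dividing the index of $(H \cap V) \oplus (H \cap V^c)$ in $H$. By (b), the strong approximation theorem \cite[104:4]{OM63} applies to $V$. It provides $\gamma \in SO(V)$ which is arbitrarily close to $\sigma$ at $p$, is arbitrarily close to $1$ at the other primes of $\mathcal{P}$, and preserves $(H \cap V) \otimes \Z_{\ell}$ for $\ell \notin \mathcal{P}$. For a close enough approximation we have $\gamma(L) = L''$ and
\[ (\gamma^{\pm 1} - 1) H_{\ell} \ \subset\ 2\, (H \cap V) \otimes \Z_{\ell} \ \subset\ (t-1) H_{\ell} \quad \text{for all } \ell \neq p. \]
Thus $\gamma$ is neutral.

The map $\Psi := \psi \circ \gamma$ satisfies (i) and (ii), and sends $L$ onto $L'$. Hence $\Psi(H) = H'$. Both $q$ and $q' \circ \Psi$ vanish on $L = (t-1)L$. They agree therefore on $H_{\ell}$ for every prime $\ell$, including $p$, so they agree on $H$. Corollary \ref{cor:crit} applies to $\Psi$ and $\var'^{-1} \circ \Psi \circ \var$.
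\end{proof}

\section{A pair of sextics and its Kummer transforms}
\label{sec:curves}

In this section we choose the sextics and we confine the difference between them to a ball. Then we compute the fundamental groups of the tangent Milnor fibers of the germs \eqref{eq:ff} (see Proposition \ref{prop:groups}).
\medskip

The following pair is given by explicit equations in \cite[Theorem 2.1]{EO09}. The non-abelian group was computed by Degtyarev in \cite{D09}. We denote by $\mathbb{D}_{10}$ the dihedral group of order $10$.

\begin{theorem} \label{thm:sextics}
There exist irreducible sextics $\boxed{C}, \boxed{C'} \subset \Pp^2$, both with set of singularities $A_9 + 2A_4$, such that $\pi_1(\Pp^2 \setminus C) \simeq \mathbb{D}_{10} \times \Z/3$ and $\pi_1(\Pp^2 \setminus C') \simeq \Z/6$.
\end{theorem}

We will use twice a classical fact (see \cite{O96}). If a curve is transversal to the line at infinity, then the group of its affine complement is a central extension of the group of its projective complement. The kernel is generated by a meridian of that line, which has infinite order in homology. Consequently, {\em the two groups have isomorphic commutator subgroups}.

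Consider the triangle $\boxed{T} := \{xyz = 0\}$ and the chart $\C^2 = \{z = 1\}$. Let $\boxed{B} \subset \C^2$ be the closed ball of radius $1/2$ centered at $o := (1,1)$. Call a sextic {\bf good} if it is smooth outside the interior of $B$, is transversal to $\partial B$ and to the sides of $T$, and avoids the vertices of $T$. Call it a {\bf star} if it is a union of six distinct lines through $o$ which avoid the vertices of $T$. Stars are good and form a connected family. By isotopy extension, any smooth path of good sextics is induced, outside a slightly smaller ball, by an isotopy of $\Pp^2$ which preserves $B$ and each side of $T$.

Put $C$ and $C'$ in general position, and apply to them the homothety of center $o$ and ratio $\delta > 0$. They tend to stars when $\delta \to 0$. Fix $\delta$ small enough, keep the names $C, C'$ for the resulting curves, and let $\boxed{G}, \boxed{G'}$ be homogeneous equations for them. Then $C$, $C'$ and all stars are joined by paths of good sextics. Moreover, an affine curve is transversal to all large spheres. Therefore the interior of $B$, together with its intersection with $C$, is homeomorphic to the pair $(\C^2, C \cap \C^2)$, and similarly for $C'$.

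At each singular point of $C$ or $C'$, choose holomorphic coordinates $(\xi, \eta)$ in which the curve has equation
\[ \xi^2 + \eta^m = 0, \qquad m \in \{5, 10\}. \]
The {\bf singular balls} are the closed balls of one fixed small radius in these charts. The previous isotopy and the disc theorem give a diffeomorphism $\boxed{\phi}$ of $\Pp^2$ such that:
\begin{itemize}
\item $\phi$ is isotopic to the identity through diffeomorphisms preserving $B$ and the sides of $T$;
\item $\phi$ sends $C$ to $C'$ outside $B$ and near $\partial B$;
\item $\phi$ sends the singular balls of $C$ to those of $C'$, and is the identity in the coordinates $(\xi, \eta)$ near each of them.
\end{itemize}
Let $\boxed{B^{\circ}}$ be the complement in $B$ of the interiors of the singular balls of $C$, and define:
\[ \boxed{S} := C \cap B^{\circ}, \qquad \boxed{S'} := \phi^{-1}(C') \cap B^{\circ}. \]

\begin{lemma} \label{lem:pattern}
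The oriented surfaces $S$ and $S'$ are connected, have the same Euler characteristic and coincide near $\partial B^{\circ}$. The group $\pi_1(B^{\circ} \setminus S')$ is infinite cyclic. The group $\pi_1(B^{\circ} \setminus S)$ has abelianization $\Z$ and commutator subgroup $\Z/5$, on which meridians act by inversion.
\end{lemma}

\begin{proof}
The first sentence holds by construction, because $C$ and $C'$ are irreducible and have the same degree and the same singularities. The complements of $S$ and $S'$ are homotopy equivalent to $\C^2 \setminus C$ and $\C^2 \setminus C'$. The remaining statements follow from Theorem \ref{thm:sextics}, since a meridian of $C$ projects to a reflection of $\mathbb{D}_{10}$.
\end{proof}

Note that $B^{\circ}$, $S$ and $S'$ have been chosen {\em before} the integer $e \geq 1$, which we introduce now. Consider the Kummer cover $\boxed{\kappa}([x:y:z]) := [x^e : y^e : z^e]$ and put:
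\[ \boxed{d} := 6e, \qquad \boxed{P} := G(x^e, y^e, z^e), \qquad \boxed{\Gamma} := \kappa^{-1}(C) = \{P = 0\}. \]
Define $P'$ and $\Gamma'$ in the same way. As $C$ is good, $\Gamma$ is smooth along $T$ and transversal to its sides. The set $\kappa^{-1}(B)$ consists of $e^2$ disjoint copies $\boxed{B_1, \dots, B_{e^2}}$ of $B$. We lift to them the charts $(\xi, \eta)$, the singular balls and the subset $B^{\circ}$, whose copies we denote by $B_n^{\circ}$.

An isotopy of $\Pp^2$ which preserves the sides of $T$ lifts through $\kappa$ to a topological isotopy. In particular, $\phi$ lifts to a homeomorphism $\boxed{\Phi}$ isotopic to the identity. The curve $\Phi^{-1}(\Gamma')$ is obtained from $\Gamma$ by replacing $S$ with $S'$ in every $B_n^{\circ}$.

The next computation is a special case of Oka's results on cyclic transforms (see \cite{O96}).

\begin{proposition} \label{prop:groups}
The forms $P$ and $P'$ are irreducible. The fundamental group of $\{P = 1\}$ is $\Z/5$, and $\{P' = 1\}$ is simply connected.
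\end{proposition}

\begin{proof}
Put $\pi := \pi_1(\C^2 \setminus C)$. The curve $C$ meets $\{xy = 0\}$ in twelve distinct affine points. By the product theorem of Oka and Sakamoto \cite{OS78}, the inclusions induce an isomorphism $\pi_1((\C^*)^2 \setminus C) \simeq \pi \times \Z^2$, the second factor being generated by meridians of the axes. Hence $\pi_1((\C^*)^2 \setminus \Gamma) \simeq \pi \times (e\Z)^2$. Putting back the axes kills the second factor, so $\pi_1(\C^2 \setminus \Gamma) \simeq \pi$. In particular, $\Gamma$ is irreducible.

Therefore $\{P = 1\}$ is the universal abelian cover of $\Pp^2 \setminus \Gamma$, and its fundamental group is isomorphic to the commutator subgroup of $\pi$, which is $\Z/5$. The same argument applies to $P'$.
\end{proof}

\section{A topological model for the links}
\label{sec:model}

In this section we attach a three-manifold $K(\Sigma) \subset \Sph^5$ to every surface $\Sigma$ which looks like $\Gamma$ near the singular balls (see Definition \ref{def:adm}). We show that the links of both germs \eqref{eq:ff} are of this form (see Proposition \ref{prop:model}).
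\medskip

Let $\boxed{\pr} : \Sph^5 \to \Pp^2$ be the Hopf fibration. Trivialize it over each singular ball $b$ of $\Gamma$, with fiber coordinate $\exp(i \theta)$. On $\pr^{-1}(b)$ we have
\[ P = v(\xi, \eta) \exp(i d \theta) \, (\xi^2 + \eta^m), \]
where $v$ is smooth and nowhere zero. Call {\bf singular fibers} the fibers of $\pr$ over the singular points of $\Gamma$.

\begin{lemma} \label{lem:transv}
Let $(R_s)_{s \in I}$ be a smooth family of smooth functions $\Sph^5 \to \C$ without zeros on the singular fibers. For all small $\varepsilon > 0$ and all $s \in I$, zero is a regular value of $P + \varepsilon R_s : \Sph^5 \to \C$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of critical zeros with $\varepsilon \to 0$. It accumulates on a singular fiber, because $P$ is a submersion at its other zeros. Near that fiber the equation may be written $\xi^2 + \eta^m + \varepsilon r_s = 0$, with $r_s$ smooth and nowhere zero. Let $\nabla$ be the gradient of $\xi^2 + \eta^m$. There are constants $c_1, c_2 > 0$ such that $|\xi^2 + \eta^m| \geq c_1 \varepsilon$ and $\|\nabla\| \leq c_2 \varepsilon$ at the critical zeros. But Euler's formula gives $|\xi^2 + \eta^m| \leq \|(\xi, \eta)\| \cdot \|\nabla\|$, a contradiction when $(\xi, \eta) \to 0$.
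\end{proof}

Fix a radial cut-off function $\boxed{\chi}(\xi, \eta)$, equal to $1$ near the centers of the singular balls and to $0$ near their boundaries. For a fixed small $\varepsilon > 0$, define:
\[ \boxed{N_b} := \{\xi^2 + \eta^m + \varepsilon \chi \exp(10 i \theta) = 0\} \subset \pr^{-1}(b). \]
Let $\boxed{Y}$ be the complement in $\Pp^2$ of the interiors of the singular balls of $\Gamma$.

\begin{definition} \label{def:adm}
A compact, connected, oriented, locally flat surface $\Sigma$ properly embedded in $Y$ is {\bf admissible} if it coincides with $\Gamma$ near $\partial Y$ and if the cycle $\Sigma - (\Gamma \cap Y)$ is null-homologous in $\Pp^2$. In this case we put:
\[ \boxed{K(\Sigma)} := \pr^{-1}(\Sigma) \cup \bigcup_b N_b \ \subset\ \Sph^5. \]
\end{definition}

An isotopy of $Y$ which is fixed near $\partial Y$ lifts to an equivariant isotopy of $\Sph^5$ which is fixed over the singular balls. Hence it does not change the isotopy class of $K(\Sigma)$.

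\begin{proposition} \label{prop:model}
The germs \eqref{eq:ff} have isolated critical points. Their links are topologically isotopic to $K(\Gamma \cap Y)$ and to $K(\Phi^{-1}(\Gamma') \cap Y)$ respectively. For every admissible $\Sigma$, the linking class of $K(\Sigma)$ takes the value $d$ on the fibers over $Y \setminus \Sigma$.
\end{proposition}

\begin{proof}
After rescaling, the restriction of $f$ to the sphere of radius $\rho$ becomes the function $P + \rho^{10} z^{d+10}$ on $\Sph^5$. As $z$ does not vanish on the singular fibers, Lemma \ref{lem:transv} shows that the critical point is isolated.

Define $R := v \chi \exp(i(d+10)\theta)$ over the singular balls, and $R := 0$ elsewhere. The zero set of $P + \varepsilon R$ is $K(\Gamma \cap Y)$. On each singular fiber, $R/z^{d+10}$ is a non-zero constant. Hence $(1 - \lambda) z^{d+10} + \lambda R$ has no zeros on the singular fibers, except for finitely many $\lambda \in \C$. Join $0$ to $1$ by a path which avoids these values. Lemma \ref{lem:transv} gives the required isotopy for $f$.

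The same argument applies to $f'$, with the same $\chi$ and $\varepsilon$ if $\varepsilon$ is small enough. Lift the isotopy from the identity to $\Phi$ to an equivariant isotopy of $\Sph^5$, and follow it by a fiberwise rotation which matches the coordinates $\theta$ over the singular balls. The result carries $K(\Phi^{-1}(\Gamma') \cap Y)$ to the model of the link of $f'$.

For $\Sigma = \Gamma \cap Y$, the last statement holds because the linking class is defined by the argument of $P + \varepsilon R$. In general, $\Sigma - (\Gamma \cap Y)$ bounds a chain which avoids any given point outside the two surfaces. The preimage of this chain avoids the fiber over that point, so the two linking numbers agree.
\end{proof}

\section{Handles on surfaces in four-manifolds}
\label{sec:stab}

In this section we show that $S$ and $S'$ become isotopic after adding a certain number $k$ of handles (see Lemma \ref{lem:common}). Then we show that for large $e$, the curve $\Gamma$ already carries $k$ topologically trivial handles outside the balls $B_n$ (see Proposition \ref{prop:handles}).
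\medskip

Consider a smooth oriented surface in a four-manifold, and an embedded solid cylinder $I \times D^2$ which meets it exactly along $\partial I \times D^2$. {\bf Adding a handle} means replacing these two discs by $I \times \partial D^2$. We always require the orientation to extend. Up to isotopy, the handle is determined by its {\bf core arc} $I \times \{0\}$ and by a field of oriented planes normal to that arc. A {\bf $k$-stabilization} is the result of adding $k$ disjoint handles. By general position, a stabilization of a stabilization is isotopic to a stabilization, and any two stabilizations of a surface have a common stabilization.

The following lemma is a relative form of a theorem of Baykur and Sunukjian \cite{BS16}.

\begin{lemma} \label{lem:common}
There exists an integer $\boxed{k} \geq 3$ such that some $k$-stabilization of $S$ is smoothly isotopic to some $k$-stabilization of $S'$, relative to a neighborhood of $\partial B^{\circ}$.
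\end{lemma}

\begin{proof}
We have $H^2(B^{\circ}, \partial B^{\circ}) \simeq H_2(B^{\circ}) = 0$. By the Pontryagin--Thom construction, $S$ and $S'$ are joined by an oriented cobordism embedded in $B^{\circ} \times I$, which is a product near $\partial B^{\circ} \times I$. Make its height a Morse function. As the codimension is two, general position allows us to order the critical points by index.

Let $S''$ be a level between the points of index $1$ and those of index $2$. Up to isotopy, it is obtained from $S$ by adding the boundaries of some disjoint three-balls, and then some handles. Add to $S''$ one more handle for each of these spheres, along an arc which joins the sphere to $S$ and avoids the interiors of the three-balls. The union of $S$ and the spheres, with only the new handles added, is isotopic to $S$. Thus some stabilization of $S''$ is isotopic to a stabilization of $S$.

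Reversing the height gives the same statement for $S'$. Hence $S$ and $S'$ have isotopic stabilizations. The numbers of handles are equal because $S$ and $S'$ have the same Euler characteristic, and they may be increased at will.
\end{proof}

We turn to the topological category. A properly embedded, connected, oriented, locally flat surface in $D^4$ is a {\bf $\Z$-surface} if its complement has infinite cyclic fundamental group. Seifert surfaces pushed into $D^4$ are $\Z$-surfaces. Point (1) below is Freedman's theorem (see \cite[11.7B]{FQ90}), and point (2) is \cite[Theorem 1.2]{CP23}.

\begin{theorem} \label{thm:FCP}
Let $J \subset \Sph^3$ be a knot with Alexander polynomial $1$.
\begin{enumerate}
\item $J$ bounds a $\Z$-surface of genus zero.
\item Two $\Z$-surfaces bounded by $J$, of the same genus at least $3$, are topologically ambient isotopic relative to $\Sph^3$.
\end{enumerate}
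\end{theorem}

Let $\boxed{\Theta_k} \subset \R^3 \subset \R^4$ be the plane $\R^2$ with $k$ standard unknotted handles added inside the open unit ball. A {\bf trivial stabilization} of an admissible surface is obtained by choosing a topological chart $(\R^4, \R^2)$ for it in the interior of $Y$, and by replacing $\R^2$ with $\Theta_k$.

\begin{lemma} \label{lem:move}
Any two trivial stabilizations of an admissible surface $\Sigma$ are ambient isotopic, relative to a neighborhood of $\partial Y$.
\end{lemma}

\begin{proof}
A radial isotopy shrinks the handles of the first stabilization into an arbitrarily small neighborhood of the center of its chart. As $\Sigma$ is connected, an isotopy of $(Y, \Sigma)$ then brings them inside the unit ball $D$ of the second chart. Both stabilizations now coincide with $\Sigma$ outside $D$. By van Kampen's theorem, they meet $D$ in $\Z$-surfaces of genus $k \geq 3$ bounded by the same unknot. Apply Theorem \ref{thm:FCP} (2).
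\end{proof}

The next proposition rests on Rudolph's idea from \cite{R84}.

\begin{proposition} \label{prop:handles}
If $e \geq 8k + 1$, then $\Gamma \cap Y$ is a trivial stabilization of an admissible surface $\boxed{\Sigma_0}$, performed in a chart disjoint from all the balls $B_n$.
\end{proposition}

\begin{proof}
We first recall a result of \cite[Section 2]{BFLL18} (see there Example 15 and the proof of Proposition 3). The fiber surface of the closure of the positive braid $\sigma_1(\sigma_2^2 \sigma_1^2)^{2k}$ contains a subsurface $F_0$ of genus $k$, bounded by a knot $J$ with Alexander polynomial $1$. This braid word has length $8k+1$, so it is obtained from $(\sigma_1 \cdots \sigma_{e-1})^e$ by deleting letters. Hence $F_0$ is also a subsurface of the fiber surface of the torus link of type $(e,e)$.

Consider a star formed by five fixed lines and the line $x - y = c(1-y)$, where $c \neq 0$ is small. In a small ball centered at the origin of $\C^2$, its preimage by $\kappa$ is the level set
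\[ \frac{x^e - y^e}{1 - y^e} = c. \]
This is a Milnor fiber of an ordinary point of multiplicity $e$. By \cite[Section 5]{M68}, it is the fiber surface of the torus link of type $(e,e)$, pushed into the ball. Pushing $F_0$ deeper than the rest, we find a smaller ball which meets it in a pushed-in copy of $F_0$.

The star is joined to $C$ by a path of good sextics. Lifting the corresponding isotopy, we get a topological ball $D$, disjoint from the balls $B_n$, such that $\Gamma \cap D$ is a $\Z$-surface of genus $k$ bounded by $J$. Take the disc given by Theorem \ref{thm:FCP} (1). A trivial stabilization of it is another $\Z$-surface of genus $k$ bounded by $J$. By Theorem \ref{thm:FCP} (2), after moving the disc we may assume that this stabilization equals $\Gamma \cap D$. Define $\Sigma_0$ by replacing $\Gamma \cap D$ with the disc.
\end{proof}

\section{Construction of the concordance}
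\label{sec:conc}

In this section we prove Theorem C. The main step is Proposition \ref{prop:arcs}: up to $\m$-concordance, the link of a stabilization performed in $B_n^{\circ}$ does not depend on the core arcs.
\medskip

From now on $p = 5$, and $e$ is a power of $3$ with $e \geq 8k+1$. Put $\boxed{a} := (-5)^e$. Since $-5 \equiv 1 \bmod 3$, we have $a \equiv 1 \bmod 3e$. As $a$ is odd, we get $a \equiv 1 \bmod d$. Define:
\[ \boxed{u} := 1 + \frac{a-1}{d} \sum_{l = 0}^{d-1} (-t)^l \ \in \Lambda, \qquad \boxed{\bar{u}} := u(t^{-1}). \]
Then $u(-1) = a$, so $u \in \m$. As $d$ is even, modulo $t^d - 1$ we have $\bar{u} \equiv u$ and $(t+1) u \equiv t+1$. Consequently:
\begin{equation} \label{eq:ideal}
 (u,\ t^d - 1) = (\bar{u},\ t^d - 1) = (a,\ t+1),
\end{equation}
and the radical of this ideal is $\m$.

The following lemma is a variant of the plus construction of Kervaire and Quillen.

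\begin{lemma} \label{lem:plus}
Let $W$ be the exterior in $B^{\circ}$ of $S$ or of $S'$. There is a compact oriented smooth five-manifold $Z$ with $\partial Z = \partial(W \times I)$, such that $\pi_1(Z) \simeq \Z$ is generated by a meridian, and such that $H_*(Z, W \times \{0\}; \Lambda)$ and $H_*(Z, W \times \{1\}; \Lambda)$ are annihilated by a power of $u \bar{u}$.
\end{lemma}

\begin{proof}
For $S'$, take $Z := W \times I$. For $S$, Lemma \ref{lem:pattern} gives $H_1(W; \Lambda) \simeq \Lambda/\m$. Choose an embedded loop in the interior of $W \times I$ which generates the commutator subgroup. Attach along it a six-dimensional $2$-handle to the product cobordism on $W \times I$, with a framing for which the spin structure extends. Let $\Omega_1$ be the resulting cobordism and $Z_1$ its new end.

Up to homotopy, $\Omega_1$ is obtained from $W$ by attaching a $2$-cell, and from $Z_1$ by attaching a $4$-cell. Thus $\pi_1(Z_1) \simeq \Z$ and $\pi_2(Z_1) \simeq H_2(\Omega_1; \Lambda)$. The exact sequence
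\[ H_2(\Omega_1; \Lambda) \to H_2(\Omega_1, W \times I; \Lambda) = \Lambda \to \Lambda/\m \]
shows that $u$ lifts to $\pi_2(Z_1)$. As $Z_1$ is a spin five-manifold, this lift is represented by an embedded sphere with trivial normal bundle. Attach a $3$-handle along it. We obtain a cobordism $\Omega$, relative to the boundary, from $W \times I$ to a manifold $Z$ with $\pi_1(Z) \simeq \Z$.

The only non-zero module $H_*(\Omega, W \times I; \Lambda)$ is $\Lambda/(u)$, in degree two. The pair $(\Omega, W \times I)$ is therefore acyclic over $\Lambda[1/u\bar{u}]$, and by duality so is $(\Omega, Z)$. Hence both inclusions of $W$ into $Z$ are homology equivalences over this ring. The relative modules are finitely generated, and the lemma follows.
\end{proof}

\begin{proposition} \label{prop:arcs}
Let $\Sigma$ be an admissible surface which meets $B_n^{\circ}$ along $S$ or along $S'$. If $\Sigma_{\alpha}$ and $\Sigma_{\beta}$ are two $k$-stabilizations of $\Sigma$ performed inside $B_n^{\circ}$, then $K(\Sigma_{\alpha})$ and $K(\Sigma_{\beta})$ are $\m$-concordant.
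\end{proposition}

\begin{proof}
We treat the case of $S$, the other one being identical. Identify $B_n^{\circ}$ with $B^{\circ}$. Let $S_{\alpha}, S_{\beta}$ be the two stabilizations of $S$, with core arcs $\alpha_l, \beta_l$ for $1 \leq l \leq k$. After an isotopy preserving the connected surface $S$, we may assume that $\alpha_l$ and $\beta_l$ meet a tubular neighborhood $\nu$ of $S$ in the same two radial segments. By twisting an end of $\beta_l$ around $S$, we may also assume that the loop $\alpha_l \cup \beta_l$ has linking number zero with $S$.

\medskip
{\bf Step 1: a concordance of surfaces.}
Let $Z$ be given by Lemma \ref{lem:plus} and put $\hat{Z} := Z \cup (\nu \times I)$. This manifold contains $S \times I$ and has the same boundary as $B^{\circ} \times I$. The arcs $\alpha_l \times \{0\}$, $\beta_l \times \{1\}$ and $\partial \alpha_l \times I$ form the contour of a square. Once pushed off $S \times I$, this contour is null-homotopic in $Z$, because $\pi_1(Z) \simeq \Z$ is detected by the linking number. By general position in dimension five, the $k$ contours bound disjoint embedded squares in $\hat{Z}$, meeting $S \times I$ only along their sides $\partial \alpha_l \times I$.

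Along the contour of each square, the two handles and the tangent planes of $S$ define a field of oriented planes in the normal bundle, which has rank three. As $\pi_1(\Sph^2) = 0$, this field extends over the square. We may therefore add handles to $S \times I$ in a one-parameter family. We get a submanifold $M \subset \hat{Z}$ diffeomorphic to $S_{\alpha} \times I$, which joins $S_{\alpha}$ to $S_{\beta}$ and is a product near $\partial B^{\circ} \times I$.

The manifolds $M$ and $S \times I$ differ only in neighborhoods $D^4 \times I$ of the squares, where both are products. Hence $\hat{Z} \setminus M$ carries a class with value $1$ on meridians, and excision gives
\[ A_* := H_*(\hat{Z} \setminus M,\ B^{\circ} \setminus S_{\alpha}; \Lambda) \ \simeq\ H_*(Z, W \times \{0\}; \Lambda). \]
Thus $A_*$ is annihilated by a power of $u \bar{u}$.

\medskip
{\bf Step 2: a concordance of links.}
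Trivialize $\pr$ over $B_n$. Define $\caly$ by replacing $(B^{\circ} \times I) \times \Sph^1$ with $\hat{Z} \times \Sph^1$ inside $\Sph^5 \times I$. Let $\calk$ be equal to $M \times \Sph^1$ in the new part and to $K(\Sigma_{\alpha}) \times I$ elsewhere. It is a product cobordism from $K(\Sigma_{\alpha})$ to $K(\Sigma_{\beta})$.

On $(\hat{Z} \setminus M) \times \Sph^1$, take the class of Step 1 on the first factor, and the value $d$ on the second one. By Proposition \ref{prop:model}, it agrees along the gluing locus with the pullback of the linking class of $K(\Sigma_{\alpha})$. The two classes extend therefore to a class on $\caly \setminus \calk$. It has value $1$ on meridians, so it restricts to the linking classes at both ends.

By excision and the Wang sequence of the factor $\Sph^1$, there is an exact sequence
\[ A_l \xrightarrow{\ t^d - 1\ } A_l \to H_l(\caly \setminus \calk,\ \Sph^5 \setminus K(\Sigma_{\alpha}); \Lambda) \to A_{l-1} \xrightarrow{\ t^d-1\ } A_{l-1}. \]
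Its middle term is annihilated by $(t^d - 1)^2$ and by a power of $u \bar{u}$. By \eqref{eq:ideal}, it is annihilated by a power of $\m$. The same argument applies at the other end.
\end{proof}

\begin{proof}[Proof of Theorem C]
Start from the surface $\Sigma_0$ of Proposition \ref{prop:handles}. For $0 \leq n \leq e^2$, let $\Sigma_n$ be obtained from it by replacing $S$ with $S'$ in $B_1^{\circ}, \dots, B_n^{\circ}$. It is admissible, because $S$ and $S'$ are connected and $H_2(B^{\circ}) = 0$. Let $\Sigma_n^+$ be a trivial stabilization of $\Sigma_n$. By Lemma \ref{lem:move}, the isotopy class of $K(\Sigma_n^+)$ does not depend on the chart used.

Using the chart of Proposition \ref{prop:handles}, we get $\Sigma_0^+ = \Gamma \cap Y$ and $\Sigma_{e^2}^+ = \Phi^{-1}(\Gamma') \cap Y$. By Proposition \ref{prop:model}, it is therefore enough to show that $K(\Sigma_{n-1}^+)$ and $K(\Sigma_n^+)$ are $\m$-concordant for $1 \leq n \leq e^2$.

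Perform both trivial stabilizations in smooth charts inside $B_n^{\circ}$. By Proposition \ref{prop:arcs}, we may replace them by the $k$-stabilizations of $S$ and $S'$ given by Lemma \ref{lem:common}, without changing the $\m$-concordance classes of the links. The two resulting admissible surfaces are isotopic.
\end{proof}

\section{Non-invariance of the tangent Milnor fiber}
\label{sec:final}

In this section we check the hypotheses of Theorem B for the germ $f$ of \eqref{eq:ff} (see Propositions \ref{prop:hypa} and \ref{prop:hypbc}). We deduce Theorem A, and we end with a consequence for contact loci and Floer cohomology.
\medskip

The number $10$ in \eqref{eq:ff} was chosen for the sake of the following proposition.

\begin{proposition} \label{prop:hypa}
The germ $f$ satisfies hypothesis (a) of Theorem B for $p = 5$.
\end{proposition}

\begin{proof}
If the circle acts on a connected space $X$ and if the chosen class of $H^1(X)$ takes the value $l$ on the orbits, then $t^l$ acts trivially on $H_*(X; \Lambda)$. Indeed, the action lifts to a flow on $\tilde{X}$ which joins the identity to $t^l$.

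Decompose $\Sph^5 \setminus K(\Gamma \cap Y)$ into $X_0 := \pr^{-1}(Y \setminus \Gamma)$ and the pieces $X_b := \pr^{-1}(b) \setminus N_b$. They are glued along the spaces $X_{\partial b} := (\partial b \setminus \Gamma) \times \Sph^1$. The Hopf action shows that $t^d = 1$ on the homology of $\tilde{X}_0$ and of $\tilde{X}_{\partial b}$. As $m$ divides $10$, the formula
\[ \tau \cdot (\xi, \eta, \theta) := \big( \exp(5 i \tau)\, \xi,\ \exp(10 i \tau/m)\, \eta,\ \theta + \tau \big), \qquad \tau \in \R/2\pi\Z, \]
defines a circle action on $X_b$. The function $P + \varepsilon R$ from the proof of Proposition \ref{prop:model} winds $d + 10$ times along its orbits. Thus $t^{d+10} = 1$ on the homology of $\tilde{X}_b$. By the Mayer--Vietoris sequence, the order of every eigenvalue of $t$ on $H$ divides $d$ or $d + 10$. Both numbers are prime to $5$.

By the Wang sequence, the eigenvalues of $t$ on $H_*(\tilde{X}_{\partial b}; \C)$ are among those of the monodromy of $\xi^2 + \eta^m$. These are $1$ and the numbers $-\zeta$ with $\zeta^m = 1$ and $\zeta \neq 1$. None of them equals $-1$. The generalized $(-1)$-eigenspace of $H \otimes \C$ is therefore the direct sum of those of $H_2(\tilde{X}_0; \C)$ and of the spaces $H_2(\tilde{X}_b; \C)$, on which $t$ has finite order.
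\end{proof}

The trivial handles of Proposition \ref{prop:handles} now serve a second time.

\begin{proposition} \label{prop:hypbc}
The germ $f$ satisfies hypotheses (b) and (c) of Theorem B for $p = 5$.
\end{proposition}

\begin{proof}
The $\Lambda$-valued intersection form of $\R^4 \setminus \Theta_k$ is the orthogonal sum of $k$ copies of
\[ \begin{pmatrix} 0 & t - 1 \\ t^{-1} - 1 & 0 \end{pmatrix} \]
(see \cite{CP23}). By Proposition \ref{prop:handles}, $\R^4 \setminus \Theta_k$ is an open subset of $\Pp^2 \setminus \Gamma$. Its preimage in $\{P = 1\}$ is its cyclic cover of degree $d$, and the monodromy of $P$ acts on it as the deck transformation of a meridian.

After rescaling by $1/\rho$, the fiber $\{f = \rho^d\}$ becomes $\{P + \rho^{10} z^{d+10} = 1\}$, which converges to $\{P = 1\}$ on compact sets when $\rho \to 0$. This gives a map $H_2(\{P = 1\}) \to H$ which preserves intersection numbers. Letting the argument of $\rho$ increase by $2\pi/d$, we see that it commutes with the monodromies.

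Let $s_0, y_0 \in H$ be the images of the basis of one of the $k$ blocks. They are fixed by $t^d$. Put
\[ s := \sum_{l=0}^{d-1} (-t)^l s_0, \qquad y := \sum_{l=0}^{d-1} (-t)^l y_0. \]
These vectors lie in $V$. Evaluating the above matrix at $t = -1$ gives
\[ s \cdot s = y \cdot y = 0, \qquad s \cdot y = \pm 2d. \]
Distinct blocks give orthogonal hyperbolic planes in $V$. As $k \geq 3$, this proves (b).

As $d$ is even, the polynomial $\sum_l (-t)^l$ is divisible by $t - 1$, so $s, y \in (t-1)H$. Moreover, $s$ is congruent modulo $2H$ to $\sum_l t^l s_0$. This last vector is fixed by $t$, so it lies in the kernel of $j$ by \eqref{eq:var}. Hence $x \cdot s$ is even for every $x \in H$, and similarly $x \cdot y$ is even.

Let $\gamma_0 \in SO(V)$ multiply $s$ by $a$ and $y$ by $a^{-1}$, and fix their orthogonal complement. For every $x \in H$:
\[ (\gamma_0^{\pm 1} - 1)(x) = (a^{\pm 1} - 1) \frac{x \cdot y}{s \cdot y}\, s + (a^{\mp 1} - 1) \frac{x \cdot s}{s \cdot y}\, y. \]
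The integer $a$ is a unit of $\Z[1/5]$ and is congruent to $1$ modulo $d$. Both coefficients therefore lie in $\Z[1/5]$, which shows that $\gamma_0$ is neutral. Its spinor norm is $a = (-5)^e$, and $e$ is odd. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let first $n = 3$. By Theorem C and Propositions \ref{prop:hypa} and \ref{prop:hypbc}, Theorem B applies to the germs \eqref{eq:ff}. They are therefore topologically equivalent. By theorems of King \cite{K78} and Saeki \cite[Corollary 2]{Sa89}, topologically equivalent germs with isolated critical points satisfy $f = f' \circ \varphi$ for some homeomorphism $\varphi$, after possibly conjugating the coefficients of $f'$. Conjugation does not change the homeomorphism type of the tangent Milnor fiber. The initial forms $P$ and $P'$ both have degree $d$, and Proposition \ref{prop:groups} gives the remaining statements.

For $n > 3$, add $z_4^{d+1} + \cdots + z_n^{d+1}$ to both polynomials and extend $\varphi$ by the identity. The initial forms do not change, and the tangent Milnor fibers are multiplied by $\C^{n-3}$.
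\end{proof}

The {\em restricted contact locus} of order $d$ of $f$ is the variety of $d$-jets of arcs $c(s)$ through the origin such that $f(c(s)) \equiv s^d \bmod s^{d+1}$. When $d$ is the multiplicity, it is the product of the tangent Milnor fiber with an affine space. In this case, its cohomology with compact supports agrees up to a shift with the fixed point Floer cohomology $HF^*(h^d, +)$ of the $d$-th power of the symplectic monodromy (see \cite[Proposition 1.6]{BFLN22}). A simply connected smooth affine surface has torsion-free homology. Therefore Poincar\'e duality gives:

\begin{corollary}
For isolated surface singularities in $\C^3$, neither the integral cohomology with compact supports of the restricted contact loci nor the integral Floer cohomology of the powers of the monodromy is determined by the embedded topological type and the multiplicity.
\end{corollary}

\begin{remark}
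The two tangent Milnor fibers of Theorem A have the same rational Betti numbers. Our method does not decide whether these numbers are topological invariants when $n = 3$, and it leaves Zariski's Question A open in that dimension.
\end{remark}

\begin{thebibliography}{BFLN22}

\bibitem[A94]{A94} E. Artal Bartolo, {\em Forme de Jordan de la monodromie des singularit\'es superisol\'ees de surfaces.} Mem. Amer. Math. Soc. {\bf 109} (1994), no. 525.

\bibitem[A25]{A25} E. Artal Bartolo, {\em Superisolated singularities and friends.} arXiv:2503.18176.

\bibitem[BFLL18]{BFLL18} S. Baader, P. Feller, L. Lewark, L. Liechti, {\em On the topological 4-genus of torus knots.} Trans. Amer. Math. Soc. {\bf 370} (2018), 2639--2656. Numbering as in arXiv:1509.07634.

\bibitem[BS16]{BS16} R. \.{I}. Baykur, N. Sunukjian, {\em Knotted surfaces in 4-manifolds and stabilizations.} J. Topol. {\bf 9} (2016), 215--231.

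\bibitem[B86]{B86} S. Boyer, {\em Simply-connected 4-manifolds with a given boundary.} Trans. Amer. Math. Soc. {\bf 298} (1986), 331--357.

\bibitem[BFLN22]{BFLN22} N. Budur, J. Fern\'andez de Bobadilla, Q. T. L\^e, H. D. Nguyen, {\em Cohomology of contact loci.} J. Differential Geom. {\bf 120} (2022), 389--409.

\bibitem[CP23]{CP23} A. Conway, M. Powell, {\em Embedded surfaces with infinite cyclic knot group.} Geom. Topol. {\bf 27} (2023), 739--821.

\bibitem[D09]{D09} A. Degtyarev, {\em On irreducible sextics with non-abelian fundamental group.} Adv. Stud. Pure Math. {\bf 56} (2009), 65--91.

\bibitem[EO09]{EO09} C. Eyral, M. Oka, {\em Alexander-equivalent Zariski pairs of irreducible sextics.} J. Topol. {\bf 2} (2009), 423--441.

\bibitem[FB05]{FB05} J. Fern\'andez de Bobadilla, {\em Answers to some equisingularity questions.} Invent. Math. {\bf 161} (2005), 657--675.

\bibitem[FP24]{FP24} J. Fern\'andez de Bobadilla, T. Pe{\l}ka, {\em Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families.} Ann. of Math. {\bf 200} (2024), 153--299.

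\bibitem[FQ90]{FQ90} M. H. Freedman, F. Quinn, {\em Topology of 4-manifolds.} Princeton Univ. Press, 1990.

\bibitem[K78]{K78} H. C. King, {\em Topological type of isolated critical points.} Ann. of Math. {\bf 107} (1978), 385--397.

\bibitem[KS75]{KS75} R. C. Kirby, L. C. Siebenmann, {\em Normal bundles for codimension 2 locally flat imbeddings.} Lecture Notes in Math. {\bf 438}, Springer, 1975, 310--324.

\bibitem[M68]{M68} J. Milnor, {\em Singular points of complex hypersurfaces.} Princeton Univ. Press, 1968.

\bibitem[O96]{O96} M. Oka, {\em Two transforms of plane curves and their fundamental groups.} J. Math. Sci. Univ. Tokyo {\bf 3} (1996), 399--443.

\bibitem[OS78]{OS78} M. Oka, K. Sakamoto, {\em Product theorem of the fundamental group of a reducible curve.} J. Math. Soc. Japan {\bf 30} (1978), 599--602.

\bibitem[OM63]{OM63} O. T. O'Meara, {\em Introduction to quadratic forms.} Springer, 1963.

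\bibitem[OA26a]{OA26a} OpenAI, {\em Ambiently homeomorphic isolated hypersurfaces of multiplicities two and three.} Preprint, September 2026, github.com/openai/math.

\bibitem[OA26b]{OA26b} OpenAI, {\em Ambiently homeomorphic isolated hypersurface germs in $\C^4$ with multiplicities four and five.} Preprint, September 2026, github.com/openai/math.

\bibitem[OP22]{OP22} P. Orson, M. Powell, {\em Mapping class groups of simply connected 4-manifolds with boundary.} arXiv:2207.05986.

\bibitem[Sa89]{Sa89} O. Saeki, {\em Topological types of complex isolated hypersurface singularities.} Kodai Math. J. {\bf 12} (1989), 23--29.

\bibitem[S25]{S25} J. E. Sampaio, {\em On the Milnor fibres of initial forms of topologically equivalent holomorphic functions.} arXiv:2503.17127.

\bibitem[S26]{S26} J. E. Sampaio, {\em On the Arnold corank, the Zariski multiplicity, and the tangent Milnor fiber problems.} arXiv:2610.19357.

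\bibitem[Z71]{Z71} O. Zariski, {\em Some open questions in the theory of singularities.} Bull. Amer. Math. Soc. {\bf 77} (1971), 481--491.

\end{thebibliography}
\end{document}
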